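\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The exact upper limit of a normalized L\'evy process at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate $\limsup_{t\downarrow0}|X_t|/b(t)$ in terms of the characteristic triplet for every L\'evy process in $\R^d$ and every positive function $b$, monotone or not. The main tool is a two-sided tail estimate which is uniform over all infinitely divisible laws. For functions of positive increase the test takes a Gaussian form, also in Hilbert space. In particular, Einmahl's integral test extends from growth exponents $\rho>1/3$ to all $\rho>0$. We show that it fails for $\rho=0$.
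\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_t:t\ge0\}$ be a L\'evy process in $\R^d$ which starts at the origin and has triplet $(\gamma,\Sigma,\Pi)$ relative to the closed unit ball. Write $\oP(u)=\Pi\{y:|y|>u\}$. Given a positive function $b$, we want to compute from the triplet the almost sure value of
\be\label{L}
\limsup_{t\downarrow0}\frac{|X_t|}{b(t)} .
\ee
For $b(t)=\sqrt{2t\log\log 1/t}$, Khintchine's law of the iterated logarithm gives the square root of the largest eigenvalue of $\Sigma$. If $\Sigma=0$, smaller functions are of interest, and Fristedt \cite{Fri} found examples in which \eqref{L} is finite and positive. On the real line, Bertoin, Doney and Maller \cite{BDM} evaluated \eqref{L} for $b(t)=\sqrt t$, and Savov \cite{Sav} did so for a class of regular functions.

The most general formula we know of is Theorem 2.3 of Einmahl \cite{E}, from which the laws of slowly varying functions in that paper are derived. Suppose that $\Sigma=0$, that $b$ is continuous and increasing, and that
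\begin{gather}
b(t)/t^\rho\text{ is non-decreasing near zero for some }\rho>1/3,\label{rho}\\
\lim_{t\downarrow0}\frac{b(t)}t=\infty,\qquad \lim_{t\downarrow0}\ \inf_{0<s\le t}\frac{b(s)/s}{b(t)/t}=1,\label{lin}\\
\int_0^1\oP(b(t))\,dt<\infty.\label{jumps}
\end{gather}
Then \eqref{L} equals
\be\label{a0}
\alpha_0=\sup\Big\{\alpha>0:\int_0^1\frac1t\exp\Big(-\frac{\alpha^2b^2(t)}{2tV(b(t))}\Big)dt=\infty\Big\},
\ee
where $V(u)=\sup_{|z|=1}\int_{|y|\le u}\langle z,y\rangle^2\Pi(dy)$. Here and below $\sup\emptyset=0$.

More recently K\"uhn \cite{Ku} treated non-decreasing functions $b$ under a sector condition and further assumptions which force \eqref{L} to be $0$ or $\infty$. There are also criteria which are phrased in terms of the distributions of the process rather than its triplet. Khintchine \cite{Kh} gave one for \eqref{L} to vanish, and Martikainen and Petrov \cite{MP} gave one for the upper limit of normalized sums of independent real random variables.

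Two questions remain. Can \eqref{L} be computed from the triplet with no hypothesis on $X$ or $b$? And how much of \eqref{rho} and \eqref{lin} is needed for the simple formula \eqref{a0}? We answer both.

\section{Statement of Main Results}

For $u>0$, and also for $u=0$ if $\Pi$ is finite, put
\[
\nu(u)=\gamma+\int y\,\big(1_{\{|y|\le u\}}-1_{\{|y|\le1\}}\big)\Pi(dy),\qquad
K(u)=\Sigma+\int_{|y|\le u}y\otimes y\,\Pi(dy).
\]
At time $t$ we separate small from large jumps at the level
\[
\ell(t)=\inf\{u>0:t\oP(u)\le1\}.
\]
With $\ell=\ell(t)$, the cumulant function of $X_t$ without its large jumps is
\[
\psi_t(\theta)=t\Big(\langle\nu(\ell),\theta\rangle+\tfrac12\langle\theta,\Sigma\theta\rangle+\int_{|y|\le\ell}\big(e^{\langle\theta,y\rangle}-1-\langle\theta,y\rangle\big)\Pi(dy)\Big).
\]
For unit vectors $z$ and real $x$ let
\[
\Lambda_t(z,x)=\sup_{\lambda\ge0}\{\lambda x-\psi_t(\lambda z)\},\qquad
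T_t(z,x)=t\,\Pi\{y:|y|>\ell(t),\ \langle z,y\rangle\ge x\}.
\]
Then $\Lambda_t\ge0$ and $T_t\le1$. For $a>0$ we define
\be\label{I}
I(t,a)=\inf\Big\{\Lambda_t(z,a-x_1-\dots-x_k)+\sum_{i=1}^k\log\frac{i}{T_t(z,x_i)}\Big\},
\ee
where the infimum is over all unit vectors $z$, all integers $k\ge0$ and all $x_1,\dots,x_k>0$. This is the least cost of reaching distance $a$ by $k$ large jumps together with a large deviation of the remaining process. It is non-negative and non-decreasing in $a$. We set $I(t,\infty)=\infty$ and $D_n=(2^{-n-1},2^{-n}]$.

Our main result answers the first question.

\begin{theo}\label{main}
Let $X$ be any L\'evy process in $\R^d$ and let $b:(0,1]\to(0,\infty]$ be any function. Then almost surely
\[
\limsup_{t\downarrow0}\frac{|X_t|}{b(t)}=\sup\Big\{\alpha>0:\sum_{n\ge0}\sup_{t\in D_n}e^{-I(t,\alpha b(t))}=\infty\Big\}.
\]
If $b$ is non-decreasing, the series may be replaced by $\int_0^1t^{-1}e^{-I(t,\alpha b(t))}\,dt$.
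\end{theo}

The last integrand is Lebesgue measurable, because its strict superlevel sets are projections of Borel sets. As $b$ may be infinite, the theorem also gives the upper limit along any set of times. The discrete optimization in \eqref{I} is part of the problem: Section \ref{knap} exhibits a process for which \eqref{L} is the value of a knapsack problem.

Theorem \ref{main} is the combination of the next two results.

\begin{theo}\label{prob}
Let $X$ be a L\'evy process in a separable Banach space and let $b:(0,1]\to(0,\infty]$ be any function. Then almost surely
\[
\limsup_{t\downarrow0}\frac{\|X_t\|}{b(t)}=\sup\Big\{\alpha>0:\sum_{n\ge0}\sup_{t\in D_n}\PP\{\|X_t\|>\alpha b(t)\}=\infty\Big\}.
\]
If $b$ is non-decreasing, the series may be replaced by $\int_0^1t^{-1}\PP\{\|X_t\|>\alpha b(t)\}\,dt$.
\end{theo}

\begin{theo}\label{tail}
For $0<\epsilon<1$ there are constants $c,C>0$, depending only on $\epsilon$ and $d$, such that for every L\'evy process in $\R^d$ and all $t,a>0$,
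\[
c\,e^{-I(t,(1+\epsilon)a)}\le\PP\{|X_t|>a\}\le C\,e^{-I(t,(1-\epsilon)a)}.
\]
\end{theo}

Theorem \ref{prob} belongs to the line of \cite{Kh,MP}, and for real processes and monotone $b$ it is close to those results. Theorem \ref{tail} is related to the uniform bounds for sums of independent variables in \cite{HK,HM,KN}, from which we borrow the idea of truncating at a level chosen from the tail. Those bounds lose a fixed factor in the level or in the exponent. To identify \eqref{L}, the loss in the level has to be $1\pm\epsilon$.

We turn to the second question. A non-decreasing function $b:(0,1]\to(0,\infty)$ has \emph{positive increase} if
\be\label{PI}
\liminf_{t\downarrow0}b(\kappa t)/b(t)>1\quad\text{for some }\kappa>1 .
\ee
This holds if $b(t)/t^\rho$ is non-decreasing near zero for some $\rho>0$. We now allow $X$ to take values in a separable Hilbert space. There $\Sigma$ and $K(u)$ are trace class operators and the L\'evy--It\^o decomposition has its usual form (see Chapter 4 of \cite{PZ}). Put $m_t=t\nu(b(t))$, $K_t=tK(b(t))$ and
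\begin{align*}
\Gamma_t(a)&=\sup_{0\le s<1/\|K_t\|}\tfrac12\big\{sa^2+\log\det(1-sK_t)-s\langle m_t,(1-sK_t)^{-1}m_t\rangle\big\},\\
\Gamma^0_t(a)&=\inf_{|z|=1}\frac{(a-\langle z,m_t\rangle)_+^2}{2\langle z,K_tz\rangle},
\end{align*}
where $\det$ is the Fredholm determinant and $0/0=0$.

\begin{theo}\label{gauss}
Let $X$ be a L\'evy process in a separable Hilbert space and let $b$ have positive increase. If \eqref{jumps} fails, then \eqref{L} is almost surely infinite. If \eqref{jumps} holds, then almost surely
\[
\limsup_{t\downarrow0}\frac{|X_t|}{b(t)}=\sup\Big\{\alpha>0:\int_0^1t^{-1}e^{-\Gamma_t(\alpha b(t))}\,dt=\infty\Big\}.
\]
In finite dimension $\Gamma_t$ may be replaced by $\Gamma_t^0$.
\end{theo}

\begin{cor}\label{cor}
Let $X$ be a L\'evy process in $\R^d$ with $\Sigma=0$, let $b$ have positive increase, and assume \eqref{jumps}. If $t\nu(b(t))=o(b(t))$, then \eqref{L} equals $\alpha_0$ almost surely. The condition on $\nu$ holds if $X$ is symmetric, and also if $b$ is continuous, increasing and satisfies \eqref{lin}.
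\end{cor}

Thus Theorem 2.3 of \cite{E} holds with any $\rho>0$ in \eqref{rho}, and \eqref{lin} serves only to remove the drift. This is the whole range of exponents.

\begin{theo}\label{sharp}
There are a continuous increasing function $b$ with $b(0+)=0$ and a symmetric real L\'evy process with $\Sigma=0$ such that \eqref{lin} and \eqref{jumps} hold and $\alpha_0=0$, but \eqref{L} is almost surely infinite.
\end{theo}

In infinite dimension we obtain a formula in terms of the triplet only in the setting of Theorem \ref{gauss}. We do not treat cluster sets.

Section 3 proves Theorem \ref{prob}, using Ottaviani's first entrance argument and, as in \cite{E}, an argument of Feller--Chung type. Section 4 proves Theorem \ref{tail} by Cram\'er's change of measure and a count of jump configurations. In Section 5 we apply Lindeberg's interpolation to an exponential test function. This makes the error of the Gaussian approximation multiplicative, so that the third moments behind the restriction $\rho>1/3$ in \cite{E} can be replaced by moments of any order. Section 6 contains the examples.

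\section{Proof of Theorem \ref{prob}}

We begin with a compactness lemma.

\begin{lem}\label{small}
For $\delta>0$ there is $c(\delta,d)>0$ with the following property. If $\xi$ is infinitely divisible in $\R^d$ with triplet $(\gamma,\Sigma,\Pi)$ and $\PP\{|\xi|>1\}\le c(\delta,d)$, then
\[
\tr\Sigma+\int(1\wedge|y|^2)\,\Pi(dy)\le\delta .
\]
\end{lem}

\begin{proof}
Otherwise there are $\xi_n$ which violate the conclusion while $\PP\{|\xi_n|>1\}\to0$. Along a subsequence they converge in law. The limit is infinitely divisible and has bounded support, so it is a point mass (Lemma 7.8 and Corollary 24.4 in \cite{Sato}). Therefore
\[
-\log|\E e^{i\langle\theta,\xi_n\rangle}|=\tfrac12\langle\theta,\Sigma_n\theta\rangle+\int(1-\cos\langle\theta,y\rangle)\,\Pi_n(dy)\to0
\]
uniformly on $[-1,1]^d$. The average of this expression over the cube is
\[
\tfrac16\tr\Sigma_n+\int\Big(1-\prod_{j=1}^d\frac{\sin y_j}{y_j}\Big)\Pi_n(dy).
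\]
The integrand is at least a positive multiple of $1\wedge|y|^2$, which gives a contradiction.
\end{proof}

For the rest of this section fix $0<\epsilon<1/2$ and put
\[
\eta=\min\{c(\epsilon^2/16,1),\epsilon/4\},\qquad M=\lceil2/\eta\rceil .
\]
By separability there are linear functionals $f_1,f_2,\dots$ of norm at most one such that $\|x\|=\sup_if_i(x)$ for all $x$.

\begin{lem}\label{win}
Let $t,a>0$.
\begin{itemize}
\item[(a)] If $\PP\{\|X_t\|>a\}\le\eta$, then $\PP\{|f_i(X_s)|\le\epsilon a\}\ge1/2$ for all $i$ and $s\le\eta t$.
\item[(b)] $\PP\{\|X_{(1+1/k)t}\|>(1+1/k)a\}\le(k+1)\PP\{\|X_t\|>a\}$ for every integer $k\ge1$.
\item[(c)] $\PP\{\sup_{|s-t|\le t/M}\|X_s\|>(1+2\epsilon)a\}\le2(M+1)\PP\{\|X_t\|>a\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By scaling take $t=a=1$. Let $(\gamma',\Sigma',\Pi')$ be the triplet of the real L\'evy process $U=f_i(X)$. Lemma \ref{small} and Chebyshev's inequality give, for $s\le1$,
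\[
\PP\{|U_s-s\gamma'|>\epsilon/2\}\le\Pi'\{|y|>1\}+\frac4{\epsilon^2}\Big(\Sigma'+\int_{|y|\le1}y^2\,\Pi'(dy)\Big)\le\frac14 .
\]
Taking $s=1$ and using $\PP\{|U_1|>1\}\le1/4$, we get $|\gamma'|\le2$. Hence $s|\gamma'|\le\epsilon/2$ for $s\le\eta$, and (a) follows.

(b) Write $X_{(1+1/k)t}$ as a sum of $k+1$ increments over intervals of length $t/k$, and let $S_j$ be this sum without its $j$th term. Each $S_j$ has the law of $X_t$, and $X_{(1+1/k)t}=k^{-1}\sum_{j=1}^{k+1}S_j$. So on the event in question $\|S_j\|>a$ for some $j$.

(c) As $2(M+1)\eta\ge1$, we may assume $\PP\{\|X_t\|>a\}\le\eta$. Put $t'=(1+1/M)t$ and take finitely many times in $[t-t/M,t']$. Decompose the event that $\|X_s\|>(1+2\epsilon)a$ at one of them according to the first such time $s$ and the least $i$ with $f_i(X_s)>(1+2\epsilon)a$. Each piece is independent of $X_{t'}-X_s$. Since $t'-s\le\eta t$, part (a) gives $\PP\{f_i(X_{t'}-X_s)\ge-\epsilon a\}\ge1/2$. The event therefore has probability at most $2\PP\{\|X_{t'}\|>(1+\epsilon)a\}$. Now use (b), the inequality $1/M\le\epsilon$ and the right continuity of the paths.
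\end{proof}

Write $p_n(\alpha)=\sup_{t\in D_n}\PP\{\|X_t\|>\alpha b(t)\}$.

\subsection{The upper bound part}
Suppose $\sum_np_n(\alpha)<\infty$. Divide $D_n$ into $M$ intervals of equal length. Let $W$ be one of them with $\beta=\inf_Wb<\infty$, and choose $t_j\in W$ such that $b(t_j)$ is non-increasing with limit $\beta$. Since $W\subset[t_j-t_j/M,t_j+t_j/M]$, Lemma \ref{win}(c) with $a=\alpha b(t_j)$ yields, as $j\to\infty$,
\[
\PP\Big\{\sup_{s\in W}\|X_s\|>(1+2\epsilon)\alpha\beta\Big\}\le2(M+1)p_n(\alpha).
\]
These bounds are summable over all $W$ and $n$. By the Borel--Cantelli lemma, almost surely $\|X_s\|\le(1+2\epsilon)\alpha b(s)$ for all small $s$. As $\epsilon$ is arbitrary, the upper limit is at most $\alpha$.

\subsection{The lower bound part}
Suppose $\sum_np_n(\alpha)=\infty$. Choose one time in each $D_n$ so that the corresponding probabilities still have infinite sum, and keep only a suitable residue class of $n$ modulo a large integer. After relabelling we have a sequence $t_n\downarrow0$ with $t_{n+1}\le t_n/M$, $a_n:=\alpha b(t_n)<\infty$ and
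\[
\sum_n\PP\{\|X_{t_n}\|>a_n\}=\infty .
\]
By Kolmogorov's zero-one law, $\limsup_n\|X_{t_n}\|/a_n$ is almost surely constant. It thus suffices to show that it is at least $1-2\epsilon$ with positive probability. This is clear unless $\PP\{\|X_{t_n}\|>a_n\}\to0$, which we now assume.

The increments $\Delta_n=X_{t_n}-X_{t_n/M}$ are independent. Lemma \ref{win}(b) with $k=M-1$ gives
\[
\PP\{\|X_{t_n}\|>a_n\}\le M\,\PP\{\|\Delta_n\|>(1-\epsilon)a_n\}.
\]
So almost surely $\|\Delta_n\|>(1-\epsilon)a_n$ for infinitely many $n$. Given a large $n_0$, decompose according to the first such $n\ge n_0$ and the least $i$ with $f_i(\Delta_n)>(1-\epsilon)a_n$. Each piece depends only on $\Delta_{n_0},\dots,\Delta_n$ and is therefore independent of $X_{t_n/M}$. By Lemma \ref{win}(a), $\PP\{f_i(X_{t_n/M})\ge-\epsilon a_n\}\ge1/2$. Hence
\[
\PP\{\|X_{t_n}\|>(1-2\epsilon)a_n\text{ for some }n\ge n_0\}\ge1/2 .
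\]
Letting $n_0\to\infty$ proves the claim, and with it the first assertion of the theorem.

\subsection{Non-decreasing functions}
The integral in Theorem \ref{prob} is at most $\sum_np_n(\alpha)$. Conversely, let $t\in D_n$ and $t/(1+1/M)\le s\le t$. Since $b(s)\le b(t)$, Lemma \ref{win}(c) gives
\[
\PP\{\|X_t\|>(1+2\epsilon)\alpha b(t)\}\le2(M+1)\PP\{\|X_s\|>\alpha b(s)\}.
\]
Integrating against $ds/s$ we obtain
\[
p_n((1+2\epsilon)\alpha)\le\frac{2(M+1)}{\log(1+1/M)}\int_{D_n\cup D_{n+1}}s^{-1}\PP\{\|X_s\|>\alpha b(s)\}\,ds .
\]
So the series and the integral have the same critical value of $\alpha$. \qed

\section{Proofs of Theorems \ref{tail} and \ref{main}}

Passing to the process $s\mapsto X_{ts}/a$ turns $I(t,ra)$ into $I(1,r)$. We may therefore take $t=a=1$, and we omit $t$ from the notation. The L\'evy--It\^o decomposition reads
\[
X_1=Y+J_1+\dots+J_N
\]
with independent $Y,N,J_1,J_2,\dots$. Here $\log\E e^{\langle\theta,Y\rangle}=\psi(\theta)$, the variable $N$ is Poisson with mean $q=\oP(\ell)\le1$, and the $J_i$ have law $q^{-1}\Pi$ restricted to $\{|y|>\ell\}$. In particular
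\be\label{conf}
\PP\{N=k,\ \langle z,J_i\rangle\ge x_i\text{ for }i\le k\}=\frac{e^{-q}}{k!}\prod_{i=1}^kT(z,x_i).
\ee
For a unit vector $z$ we write $U=\langle z,Y\rangle$ and $\phi(\lambda)=\psi(\lambda z)$.

\subsection{The lower bound part}
Put $\delta=(\epsilon^2/40)^2$. Since $I\ge0$, we may assume $\PP\{|X_1|>1\}\le\min\{c(\delta,d),1/10\}$. If $\ell>0$, then $\Pi\{|y|\ge\ell\}\ge1$. Lemma \ref{small} therefore gives
\[
\ell\le\sqrt\delta,\qquad\E|Y-\E Y|^2\le\delta .
\]
Moreover $\PP\{|Y|>1\}\le e^q\,\PP\{|X_1|>1\}<1/2$, so that $|\E Y|\le2$ by Chebyshev's inequality.

We claim that
\be\label{tilt}
\PP\{U>x-\epsilon\}\ge\tfrac12e^{-\Lambda(z,x)},\qquad x\le2 .
\ee
Let $x'=x-\epsilon/2$. If $x'\le\phi'(0)=\E U$, the left side is at least $1/2$ by Chebyshev's inequality. If $\phi'(\lambda)<x'$ for all $\lambda\ge0$, then $\Lambda(z,x)=\infty$. In the remaining case $\phi'(\lambda)=x'$ for some $\lambda>0$. For $w\le\ell$ we have $w^2(e^{\lambda w}-1)\le\ell w(e^{\lambda w}-1)$. Applying this to $w=\langle z,y\rangle$ and integrating over $|y|\le\ell$, we find
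\[
\phi''(\lambda)\le\phi''(0)+\ell\,(\phi'(\lambda)-\phi'(0))\le\delta+4\sqrt\delta\le\epsilon^2/8 .
\]
Under the probability measure with density $e^{\lambda U-\phi(\lambda)}$, the variable $U$ has mean $x'$ and variance $\phi''(\lambda)$. This measure thus gives mass at least $1/2$ to $\{x-\epsilon<U<x\}$. Hence $\PP\{U>x-\epsilon\}\ge\frac12e^{\phi(\lambda)-\lambda x}$, and \eqref{tilt} follows.

Given $z$, $k$ and $x_1,\dots,x_k>0$, apply \eqref{tilt} with $x=1+\epsilon-\sum x_i$. Together with \eqref{conf} this gives
\[
\PP\{\langle z,X_1\rangle>1\}\ge\frac1{2e}\,e^{-\Lambda(z,1+\epsilon-\sum x_i)}\prod_{i=1}^k\frac{T(z,x_i)}i .
\]
Taking the supremum proves the lower bound.

\subsection{The upper bound part}
There is a finite set of unit vectors $z$, depending only on $\epsilon$ and $d$, such that $\max_z\langle z,v\rangle\ge(1-\epsilon)|v|$ for all $v$. By scaling and renaming $\epsilon$, it suffices to prove for $\epsilon<1/3$ and each unit vector $z$ that
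\be\label{half}
\PP\{\langle z,X_1\rangle>1\}\le C_\epsilon R,\qquad R:=e^{-I(1,1-3\epsilon)} .
\ee
By Jensen's inequality $\Lambda(z,x)=0$ for $x\le\E U$. If $\E U<-1$, the same remark for $-z$ shows that $R=1$. So assume $\E U\ge-1$. The function $g(s)=e^{-\Lambda(z,1-s)}$ is then non-decreasing and equal to $1$ for $s\ge2$. Put $w_i=\langle z,J_i\rangle_+$ and $S=w_1+\dots+w_N$. The Chernoff bound for $U$ gives
\[
\PP\{\langle z,X_1\rangle>1\}\le\E g(S)=\E g(S\wedge2).
\]
The event $\{N=0\}$ contributes at most $g(0)\le R$.

Let $k\ge1$ and $h=\epsilon/k$. On $\{N=k\}$ there are integers $n_i\ge0$ with
\[
n_ih\le w_i,\qquad (S\wedge2)-\epsilon\le h\sum n_i\le2 .
\]
To find them, round each $w_i/h$ down and then, if necessary, lower the integers one unit at a time until $h\sum n_i\le2$. Using $q\le1$ we obtain, as in \eqref{conf},
\be\label{sum}
\E[g(S\wedge2);N=k]\le\sum_{(n_i)}\frac1{k!}\,g\Big(\epsilon+h\sum n_i\Big)\prod_{i:\,n_i>0}T(z,n_ih).
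\ee
The sum runs over all non-negative integer vectors with $\sum n_i\le2k/\epsilon$. There are $\binom{\lfloor2k/\epsilon\rfloor+k}{k}\le2^{(1+2/\epsilon)k}$ of them.

In each term discard the $j=\lfloor\epsilon k\rfloor$ smallest of the numbers $n_ih$. Their total is at most $2j/k\le2\epsilon$. Let $x_1,\dots,x_{k'}$ be the positive numbers which remain. Then $k'\le k-j$, so $k!\ge j!\,k'!$. As $T\le1$, the term is at most
\[
\frac1{j!}\,e^{-\Lambda(z,1-3\epsilon-\sum x_i)}\prod_{i=1}^{k'}\frac{T(z,x_i)}i\le\frac R{j!}.
\]
Summing \eqref{sum} over $k$ proves \eqref{half} with
\[
C_\epsilon=\sum_{k\ge0}\frac{2^{(1+2/\epsilon)k}}{\lfloor\epsilon k\rfloor!}<\infty .
\]
This completes the proof of Theorem \ref{tail}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{main}.} By Theorem \ref{tail}, for every $\epsilon$,
\[
c\,e^{-I(t,(1+\epsilon)\alpha b(t))}\le\PP\{|X_t|>\alpha b(t)\}\le C\,e^{-I(t,(1-\epsilon)\alpha b(t))}
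\]
with constants independent of $t$. Hence the series and the integral in Theorem \ref{main} have the same critical values as those in Theorem \ref{prob}. \qed

\section{Proofs of Theorem \ref{gauss} and Corollary \ref{cor}}

Throughout this section the state space is a separable Hilbert space. We shall use that a Gaussian vector $G$ with mean $m$ and covariance $K$ satisfies
\be\label{var}
\Var|G|^2=2\tr K^2+4\langle m,Km\rangle\le\min\big\{2(\E|G|^2)^2,\ 4\|K\|\,\E|G|^2\big\}.
\ee

\subsection{A Gaussian comparison}
The treatment of jumps of intermediate size in the next proof follows the proof of the Fuk--Nagaev inequality in \cite{EL}.

\begin{lem}\label{comp}
Let $\alpha>0$, $0<\epsilon<1$ and $p\ge2$. Let $\xi$ be infinitely divisible with triplet $(m,\Sigma,\Pi)$, let $G$ be Gaussian with mean $m$ and covariance $K=K(1)$, and put $\mu=\int(1\wedge|y|^p)\Pi(dy)$. Then
\begin{align*}
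\PP\{|\xi|>\alpha+3\epsilon\}&\le C\big(\PP\{|G|>\alpha\}+\mu\big),\\
\PP\{|G|>\alpha+3\epsilon\}&\le C\big(\PP\{|\xi|>\alpha\}+\mu\big),
\end{align*}
where $C$ depends only on $\alpha$, $\epsilon$ and $p$.
\end{lem}

\begin{proof}
All constants below depend only on $\alpha,\epsilon,p$. We may assume $0<\mu\le\epsilon^2/4$. Put $\tau=\int_{|y|\le1}|y|^2\Pi(dy)$.

\emph{Step 1.} Suppose $\tau>1+2\alpha^2$, and let $W$ be $\xi$ without its jumps of norm greater than $1$. Then $\E|W|^2=\E|G|^2=|m|^2+\tr K\ge\tau$ and
\[
\E|W-m|^4=(\tr K)^2+2\tr K^2+\int_{|y|\le1}|y|^4\Pi(dy)\le4(\tr K)^2 .
\]
So $\E|W|^4\le32(\E|W|^2)^2$. By the Paley--Zygmund inequality and \eqref{var}, both $\PP\{|W|>\alpha\}$ and $\PP\{|G|>\alpha\}$ are at least $1/128$. As $\PP\{|\xi|>\alpha\}\ge e^{-\mu}\PP\{|W|>\alpha\}$, the lemma holds in this case. From now on $\tau\le1+2\alpha^2$.

\emph{Step 2.} Let $u=\mu^{1/(2p)}$, so that $\oP(u)\le\sqrt\mu$. Write $\xi=\xi_1+\xi_2$, where $\xi_2$ is the sum of the jumps of norm greater than $u$, minus $\int_{u<|y|\le1}y\,\Pi(dy)$. This integral has norm at most $\sqrt\mu\le\epsilon/2$. Thus $|\xi_2|>\epsilon$ requires two such jumps or one jump of norm greater than $\epsilon/2$, whence
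\[
\PP\{|\xi_2|>\epsilon\}\le\mu+(2/\epsilon)^p\mu .
\]
Likewise write $G=G_1+G_2$ with independent Gaussian summands, where $G_1$ has the mean and covariance of $\xi_1$. Then $G_2$ is centered with $\E|G_2|^2\le\sqrt\mu$, and \eqref{var} gives $\PP\{|G_2|>\epsilon\}\le3\mu/\epsilon^4$.

\emph{Step 3.} Choose a smooth function $\varphi$ of $|x|^2$ with values in $[-1,0]$, equal to $-1$ for $|x|\le\alpha+\epsilon$ and to $0$ for $|x|\ge\alpha+2\epsilon$. Its first three derivatives in $x$ have operator norm at most $C$. Put $L=\log(1/\mu)\ge1$ and $f=e^{L\varphi}$. Then
\be\label{sand}
1_{\{|x|>\alpha+2\epsilon\}}\le f(x)\le1_{\{|x|>\alpha+\epsilon\}}+\mu .
\ee
We have $\|D^3f\|\le CL^3f$ and $L^3u=L^3e^{-L/(2p)}\le C$. In particular $f(x+y)\le e^{CLu}f(x)\le Cf(x)$ for $|y|\le u$. For these $y$, Taylor's formula shows that
\[
r(x,y):=f(x+y)-f(x)-Df(x)y-\tfrac12D^2f(x)(y,y)
\]
satisfies $|r(x,y)|\le CL^3|y|^3f(x)\le C|y|^2f(x)$.

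Assume first that the space has finite dimension. Take independent L\'evy processes $\xi_1(s)$ and $G_1(s)$ which at time $1$ have the laws of $\xi_1$ and $G_1$. Put $W_s=\xi_1(s)+G_1(1-s)$ and $F(s)=\E f(W_s)$. The function $f-1$ is smooth with compact support, so we may differentiate $F$ by means of the two generators (Theorem 31.5 in \cite{Sato}). Their difference gives
\[
|F'(s)|=\Big|\E\int_{|y|\le u}r(W_s,y)\,\Pi(dy)\Big|\le C\tau F(s).
\]
Integrating $F'/F$ we get
\be\label{mult}
C^{-1}\E f(G_1)\le\E f(\xi_1)\le C\,\E f(G_1).
\ee
The constant does not depend on the dimension, and orthogonal projections increase neither the jump bound $u$ nor $\tau$. Applying \eqref{mult} to projections onto an increasing sequence of finite-dimensional subspaces with dense union, we obtain it in general by dominated convergence.

Both assertions now follow from \eqref{sand}, \eqref{mult} and Step 2.
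\end{proof}

\subsection{Gaussian tails}

\begin{lem}\label{gt}
Let $G$ be Gaussian with mean $m$ and covariance $K$, and define $\Gamma$ like $\Gamma_t$ with $m,K$ in place of $m_t,K_t$. For $0<\epsilon<1$ there is $c>0$, depending only on $\epsilon$, such that for all $a>0$,
\[
c\,e^{-\Gamma((1+\epsilon)a)}\le\PP\{|G|>a\}\le e^{-\Gamma(a)} .
\]
\end{lem}

\begin{proof}
Diagonalizing $K$ shows that $\Gamma(a)=\sup_s\{sa^2/2-\phi(s)\}$, where $\phi(s)=\log\E e^{s|G|^2/2}$ and $0\le s<1/\|K\|$. The upper bound is thus the Chernoff bound.

For the lower bound take $a=1$. If $\E|G|^2\ge1+\epsilon$, then $\PP\{|G|>1\}\ge\epsilon^2/12$ by \eqref{var} and the Paley--Zygmund inequality. Let $\E|G|^2<1+\epsilon$. If $K=0$, then $\Gamma(1+\epsilon)=\infty$, so assume $K\ne0$. Under the measure $\PP_s$ with density $e^{s|G|^2/2-\phi(s)}$, the vector $G$ is Gaussian with mean $(1-sK)^{-1}m$ and covariance $K(1-sK)^{-1}$. By continuity we can choose $s$ with $\E_s|G|^2=1+\epsilon$. We claim that
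\be\label{loc}
\PP_s\{1<|G|^2<1+2\epsilon\}\ge c .
\ee
Let $\lambda$ be the largest eigenvalue of the covariance under $\PP_s$. If $\lambda\le\epsilon^2/16$, then \eqref{var} and Chebyshev's inequality give \eqref{loc} with $c=1/2$.

Otherwise write $|G|^2=\zeta^2+R$, where $\zeta$ is the coordinate along a corresponding eigenvector. Under $\PP_s$ it is independent of $R$. As $\E_sR\le1+\epsilon-\lambda$, we have $\PP_s\{R\le1+\epsilon\}\ge\lambda/2$. Given such a value of $R$, the event in \eqref{loc} occurs whenever $\zeta$ lies in a certain subinterval of $[0,2]$ of length $\epsilon/4$. Since $\lambda\ge\epsilon^2/16$ and $\E_s\zeta^2\le2$, the density of $\zeta$ on $[0,2]$ is bounded below in terms of $\epsilon$. This proves \eqref{loc}.

Consequently $\PP\{|G|>1\}\ge c\,e^{\phi(s)-s(1+2\epsilon)/2}\ge c\,e^{-\Gamma(1+\epsilon)}$.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}
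Iterating \eqref{PI}, we find $\kappa>1$ and $t_0>0$ with $b(t/\kappa)\le b(t)/2$ for $t\le t_0$. For $j\in\mathbb Z$ put $H_j=\int_0^{t_0}\oP(2^{-j}b(t))\,dt$. Then
\be\label{H}
H_{j+1}\le\int_0^{t_0}\oP(2^{-j}b(t/\kappa))\,dt\le\kappa H_j .
\ee

If \eqref{jumps} fails, then $H_{-j}=\infty$ for all $j\ge0$. So almost surely there are arbitrarily small $t$ with $|X_t-X_{t-}|>2^jb(t)$. At each of them $|X_t|$ or $|X_{t-}|$ exceeds $2^{j-1}b(t)$. Since $b$ is non-decreasing, \eqref{L} is at least $2^{j-1}$ for every $j$.

Now assume \eqref{jumps}, and choose $p\ge2$ with $2^p>\kappa$. Put
\[
\mu(t)=t\int\big(1\wedge|y/b(t)|^p\big)\Pi(dy)\le t\sum_{j\ge0}2^{-jp}\,\oP(2^{-j-1}b(t)).
\]
By \eqref{H},
\[
\int_0^{t_0}t^{-1}\mu(t)\,dt\le H_0\sum_{j\ge0}2^{-jp}\kappa^{j+1}<\infty .
\]
Let $G_t$ be Gaussian with mean $m_t$ and covariance $K_t$. Lemma \ref{comp} applies to $\xi=X_t/b(t)$ and $G=G_t/b(t)$ with $\mu=\mu(t)$. Together with Theorem \ref{prob} it shows that \eqref{L} equals
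\[
\sup\Big\{\alpha>0:\int_0^1t^{-1}\PP\{|G_t|>\alpha b(t)\}\,dt=\infty\Big\}.
\]
Lemma \ref{gt} turns this into the stated formula. In finite dimension we may instead apply Theorem \ref{tail} to the L\'evy process with triplet $(m_t,K_t,0)$. For this process only $k=0$ contributes to \eqref{I}, and $I(1,a)=\Gamma^0_t(a)$. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $\|K_t\|=tV(b(t))$, and for $a>|m_t|$,
\[
\frac{(a-|m_t|)^2}{2tV(b(t))}\le\Gamma^0_t(a)\le\frac{(a+|m_t|)^2}{2tV(b(t))}.
\]
If $m_t=o(b(t))$, Theorem \ref{gauss} therefore gives $\alpha_0$. For symmetric processes $\nu\equiv0$.

Under \eqref{lin} we argue as in Lemma 3.1(c) of \cite{E}. For a small fixed $\delta>0$ and $b(t)<|y|\le b(\delta)$ we have $t|y|/b(t)\le2b^{-1}(|y|)$. The right side is $\Pi$-integrable on $\{|y|\le b(\delta)\}$ by \eqref{jumps} and Fubini's theorem. As $t/b(t)\to0$, dominated convergence gives
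\[
\frac{t\,|\nu(b(t))|}{b(t)}\le\frac{t\,|\nu(b(\delta))|}{b(t)}+\int_{b(t)<|y|\le b(\delta)}\frac{t|y|}{b(t)}\,\Pi(dy)\to0 .
\]
This proves the corollary. \qed

\section{Examples}

Both examples are symmetric real processes with $\gamma=\Sigma=0$. Put $t_n=(n!)^{-8}$ and $\beta_n=(n!)^{-6}$ for $n\ge1$. Then
\be\label{geo}
t_n\sum_{j<n}\frac1{t_j}\le2n^{-8},\qquad\sum_{j>n}\frac{\beta_j^2}{t_j}\le2\,\frac{\beta_{n+1}^2}{t_{n+1}}=\frac2{(n+1)^4}\,\frac{\beta_n^2}{t_n}.
\ee

\subsection{Proof of Theorem \ref{sharp}}
Let $s_n=t_n/(n+1)^2$ and
\[
b_0(t)=\beta_n\min\{1,t/s_n\}\quad(t_{n+1}<t\le t_n),\qquad b(t)=b_0(t)+t .
\]
The function $b_0$ is continuous and non-decreasing. The ratio $b_0(t)/t$ is non-increasing and tends to infinity at zero. So $b$ is continuous and increasing, satisfies \eqref{lin}, and $b_0\le b\le2b_0$.

Put $\epsilon_n=(\log(n+2))^{-3/4}$, and let $\Pi$ have mass $1/(2t_n)$ at each of the points $\pm\epsilon_n\beta_n$. By \eqref{geo} this is a L\'evy measure. Since $b(t)\ge\beta_n$ for $t\ge s_n$,
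\[
\int_0^1\oP(b(t))\,dt\le\sum_ns_n/t_n<\infty .
\]

Next we bound $tV(b(t))/b^2(t)$ for $t_{n+1}<t\le t_n$. The atoms of index $j$ contribute at most $t/t_j$, because they count only when their modulus is at most $b(t)$. So those with $j<n$ contribute at most $2n^{-8}$ in total. Those with $j=n$ contribute at most $(n+1)^{-2}$ if $t\le s_n$, and at most $\epsilon_n^2$ if $t>s_n$. On the interval considered, $b_0^2(t)/t$ first increases and then decreases, so it is at least $\beta_{n+1}^2/t_{n+1}$. By \eqref{geo}, the atoms with $j>n$ therefore contribute at most $2\epsilon_n^2$. Altogether $tV(b(t))/b^2(t)\le C\epsilon_n^2$, and the integral in \eqref{a0} is at most
\[
\sum_n8\log(n+1)\exp\Big(-\frac{\alpha^2}{2C}(\log(n+2))^{3/2}\Big)<\infty
\]
for every $\alpha>0$. Hence $\alpha_0=0$.

On the other hand, $X_{t_n}/\beta_n$ is the sum of $\epsilon_n(N^+-N^-)$ and an independent symmetric variable, where $N^\pm$ are independent Poisson variables with mean $1/2$. Given $\alpha>0$, let $k=\lfloor2\alpha/\epsilon_n\rfloor+1$. Then $k\log(2k)=o(\log n)$, so for large $n$,
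\[
\PP\{X_{t_n}>\alpha b(t_n)\}\ge\tfrac12\PP\{N^+=k,\ N^-=0\}=\frac{2^{-k}}{2e\,k!}\ge\frac1n .
\]
The times $t_n$ lie in different dyadic intervals, so \eqref{L} is infinite by Theorem \ref{prob}. \qed

\subsection{A knapsack problem}\label{knap}
Take distinct numbers $v_1,\dots,v_r\in(0,1]$ and weights $w_1,\dots,w_r>0$. Let $X=\sum_nX^{(n)}$, where the $X^{(n)}$ are independent compound Poisson processes and $X^{(n)}$ makes each of the jumps $\pm v_i\beta_n$ at rate $n^{-w_i}/t_n$. Let $b=\beta_n$ on $(t_{n+1},t_n]$. We show that almost surely
\be\label{ks}
\limsup_{t\downarrow0}\frac{|X_t|}{b(t)}=\max\Big\{\sum_ik_iv_i:\ k_i\in\{0,1,2,\dots\},\ \sum_ik_iw_i\le1\Big\}.
\ee

By \eqref{geo}, the probability that some $X^{(j)}$ with $j<n$ jumps before time $t_n$ is $O(n^{-8})$, and the martingale $\sum_{j>n}X^{(j)}$ has variance $O(n^{-4}\beta_n^2)$ at time $t_n$. Doob's inequality and the Borel--Cantelli lemma give $\sup_{t\le t_n}|X_t-X_t^{(n)}|=o(\beta_n)$ almost surely.

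Let $N_{n,i}$ be the number of jumps of modulus $v_i\beta_n$ which $X^{(n)}$ makes up to time $t_n$. We have
\[
\PP\{N_{n,i}\ge k_i\text{ for all }i\}=O\big(n^{-\sum k_iw_i}\big).
\]
If $\sum_iN_{n,i}w_i>1$, then $(N_{n,i})_i$ dominates one of the finitely many vectors $(k_i)$ with $1<\sum k_iw_i\le1+\max w_i$. Almost surely this happens for only finitely many $n$, which proves ``$\le$'' in \eqref{ks}.

Finally let $(k_i)$ attain the maximum. With probability at least $c/n$, the jumps of $X^{(n)}$ up to time $t_n$ are all positive and $N_{n,i}=k_i$ for all $i$. These events are independent, so infinitely many of them occur. This proves ``$\ge$'' in \eqref{ks}.

\end{document}
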